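\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hWP}{h^{\mathrm{WP}}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Cancellation of Bernoulli shifts]{Bernoulli shifts cancel from actions that are not strongly ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernoulli shift, cancellation, direct factor, strong ergodicity, weak Pinsker entropy, non-amenable}
\subjclass[2020]{37A35, 37A15}

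\begin{abstract}
Let $X$ and $Y$ be measure-preserving actions of a countably infinite group, with $X$ ergodic but not strongly ergodic. We show that if $X\times B\cong Y\times B$ for one Bernoulli shift $B$ of finite base entropy, then $X\times C\cong Y\times C$ for every non-trivial Bernoulli shift $C$. In particular $X\cong Y$ when both actions have non-trivial Bernoulli direct factors. This carries Thouvenot's cancellation theorem from the integers to all countably infinite groups, for actions that are not strongly ergodic. We also show that the small factor $C$ cannot be removed in general, and we make progress on a question of Austin about complemented factors of Bernoulli shifts.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite group, and an \emph{action} is a measure-preserving action of $G$ on a standard probability space. We name an action by its underlying space and give products the diagonal action. We call $X$ a \emph{direct factor} of $W$ if $W\cong X\times X'$ for some action $X'$. The \emph{Bernoulli shift} with base $(L,\lambda)$ is $(L^G,\lambda^G)$ with the action $(g\cdot a)(h)=a(g^{-1}h)$, and its \emph{base entropy} is the Shannon entropy of $(L,\lambda)$. Bernoulli shifts of equal base entropy are isomorphic. This is due to Ornstein for $\Z$ \cite{Or70a} and, following \cite{St75,OW87,Bo12}, to Seward for every $G$ \cite{Se22}. We may therefore write $B_t$ for the Bernoulli shift of base entropy $t\in[0,\infty]$, and we have $B_s\times B_t\cong B_{s+t}$.

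The \emph{cancellation problem} asks whether $X\times B_s\cong Y\times B_s$, with $s<\infty$, forces $X\cong Y$. (One cannot allow $s=\infty$, since $B_\infty$ absorbs every Bernoulli shift.) For $G=\Z$, Thouvenot proved in 2008 that the answer is positive for ergodic transformations of finite entropy with the weak Pinsker property, that is, for those which split as a Bernoulli shift times a system of arbitrarily small entropy \cite{Th08}. Ten years later Austin proved that every ergodic transformation has this property \cite{Au18}.

For non-amenable groups the theory behind these results is not available. Factors of Bernoulli shifts need not be Bernoulli \cite{Po06}, in contrast with Ornstein's theorem for $\Z$ \cite{Or70b}, and the weak Pinsker property fails for free groups \cite{Bo22}. Austin asked whether \emph{direct} factors of Bernoulli shifts, which he calls complemented, are always Bernoulli, and remarked that he knew no non-amenable group for which this holds \cite[Question 1.1]{Au16}. His question contains the case of the cancellation problem in which $Y$ is Bernoulli. To our knowledge no cancellation theorem has been proved for any non-amenable group.

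We solve the cancellation problem for actions that are not strongly ergodic. A sequence of measurable sets $E^n$ is \emph{asymptotically invariant} if $\mu(gE^n\sd E^n)\to0$ for every $g\in G$. An ergodic action is \emph{strongly ergodic} if every such sequence satisfies $\mu(E^n)(1-\mu(E^n))\to0$. No free action of an infinite amenable group is strongly ergodic, and a group has an ergodic action that is not strongly ergodic exactly when it fails to have property (T) \cite{CW80,Sc81}. Our main theorem says that the Bernoulli factor can be made as small as one likes.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be actions of a countably infinite group, and let $s<\infty$. Suppose that $X\times B_s\cong Y\times B_s$ and that this action is ergodic but not strongly ergodic. Then $X\times B_\epsilon\cong Y\times B_\epsilon$ for every $\epsilon>0$.
\end{thm}

Since Bernoulli shifts are mixing, $X\times B_s$ is ergodic and not strongly ergodic whenever $X$ is. We do not assume that the group is sofic, that the actions are free or have finite entropy, or that the given isomorphism has any regularity. When the actions have Bernoulli direct factors of their own, the cancellation is complete.

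\begin{cor}\label{cor:cancel}
Let $X$ be ergodic and not strongly ergodic, and suppose that $X$ has a non-trivial Bernoulli direct factor. Let $X\times B_s\cong Y\times B_t$ with $s\le t<\infty$. If $s<t$, or if $Y$ also has a non-trivial Bernoulli direct factor, then $X\cong Y\times B_{t-s}$.
\end{cor}

For $G=\Z$ this recovers Thouvenot's theorem for systems of positive entropy. It also applies to the \emph{weak Pinsker entropy} $\hWP(X)$ of Bowen and Tucker-Drob \cite{BT22}, which is the supremum of those $t$ for which $B_t$ is a direct factor of $X$.

\begin{cor}\label{cor:wp}
If $X$ is ergodic and not strongly ergodic and $\hWP(X)>0$, then $\hWP(X\times B_s)=\hWP(X)+s$ for every $s$.
\end{cor}

Next we turn to Austin's question in the case of a Bernoulli complement.

\begin{cor}\label{cor:austin}
Suppose that $X\times B_s\cong B_t$ with $s\le t<\infty$. Let $Z$ be any ergodic action that is not strongly ergodic. Then for every $\epsilon>0$,
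$$X\times(Z\times B_\epsilon)\cong B_{t-s}\times(Z\times B_\epsilon).$$
\end{cor}

This applies to every group without property (T). If $G$ maps onto $\Z$, for instance if $G$ is free, then $Z$ may be an irrational rotation. We stress that we do not answer Austin's question itself. Bernoulli shifts over non-amenable groups are strongly ergodic, and we do not know whether Theorem \ref{thm:main} holds for strongly ergodic actions.

Finally, the factor $B_\epsilon$ in Theorem \ref{thm:main} is really needed, so the results of Thouvenot and Austin do not extend word for word. This is a short consequence of the recent counterexample to Kaplansky's direct finiteness conjecture \cite{OAI}.

\begin{thm}\label{thm:example}
There is a finitely presented group with free ergodic actions $X$ and $Y$, neither strongly ergodic, such that $X\times B_\epsilon\cong Y\times B_\epsilon$ for every $\epsilon>0$ but $X\not\cong Y$.
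\end{thm}

\subsection*{Outline}
Section \ref{sec:reduce} uses a Baire category argument to reduce Theorem \ref{thm:main} to an approximate statement, which is proved in Section \ref{sec:cancel}. Section \ref{sec:conseq} contains the proofs of the corollaries and of Theorem \ref{thm:example}. Section \ref{sec:discuss} records where the ingredients of the argument come from.

\section{Reduction to an approximate statement}\label{sec:reduce}

Fix a finite set $A$ with $|A|\geq2$, and let $B=A^G$ carry the uniform product measure. For $0<p<1$, let $C_p$ be the Bernoulli shift whose base is $A\sqcup\{*\}$, where $*$ has mass $1-p$ and each letter of $A$ has mass $p/|A|$. We think of $C_p$ as a sparse random set of memory cells, each holding a uniform letter. Its base entropy is
$$-p\log p-(1-p)\log(1-p)+p\log|A|,$$
which tends to $0$ with $p$.

A \emph{joining} of $X$ and $Y$ is a $G$-invariant probability measure on $X\times Y$ with the given marginals. The joinings form a compact metrizable space, in which $\lambda_n\to\lambda$ means that $\lambda_n(P\times Q)\to\lambda(P\times Q)$ for all measurable $P$ and $Q$.

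\begin{defn}
An isomorphism $\Theta:X\times B\to Y\times B$ \emph{induces} the joining $\lambda_\Theta$ of $X$ and $Y$, defined as the law of $(x,y)$ when $(x,a)\in X\times B$ is random and $(y,b)=\Theta(x,a)$. For a joining $\lambda$ and a measurable set $P\subseteq X$ we put
$$\dist_\lambda(P)=\inf_{Q\subseteq Y}\lambda\big((P\times Y)\sd(X\times Q)\big),$$
the infimum being over measurable sets. We define $\dist_\lambda(Q)$ for $Q\subseteq Y$ symmetrically.
\end{defn}

If $\dist_\lambda$ vanishes on all measurable subsets of $X$ and of $Y$, then the two coordinate $\sigma$-algebras agree modulo $\lambda$, and $\lambda$ is the graph joining of an isomorphism. The following proposition says that adding a few memory cells allows us to move toward this situation without disturbing the induced joining.

\begin{prop}\label{prop:approx}
Let $\Theta:X\times B\to Y\times B$ be an isomorphism, and suppose that $X\times B$ is ergodic but not strongly ergodic. Let $0<p<1$. Then there are isomorphisms
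$$\Theta_n:(X\times C_p)\times B\to(Y\times C_p)\times B$$
whose induced joinings $\lambda_n$ of $X\times C_p$ and $Y\times C_p$ have the following properties, for all measurable $P\subseteq X$ and $Q\subseteq Y$:
\begin{enumerate}
\item[\rm(i)] $\lambda_n\big((P\times C_p)\times(Q\times C_p)\big)\to\lambda_\Theta(P\times Q)$;
\item[\rm(ii)] $\dist_{\lambda_n}(P\times C_p)\to0$ and $\dist_{\lambda_n}(Q\times C_p)\to0$.
\end{enumerate}
\end{prop}

Clause (ii) says nothing about recovering the new cells themselves. They are recovered at the next stage of an iteration, with the help of still fewer cells.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:approx}]
Choose $A$ with $\log|A|\geq s$. By Seward's isomorphism theorem, $B\cong B_s\times B_{\log|A|-s}$. Hence $X\times B\cong Y\times B$, and this action is ergodic and not strongly ergodic. Choose $p_1,p_2,\ldots\in(0,1)$ so that the base entropies of the $C_{p_k}$ have sum less than $\epsilon$. Then $C=\prod_kC_{p_k}$ is a Bernoulli shift of base entropy less than $\epsilon$, so it is a direct factor of $B_\epsilon$. It is therefore enough to prove that $X\times C\cong Y\times C$.

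Put $X_k=X\times C_{p_1}\times\cdots\times C_{p_k}$, and define $Y_k$ likewise. We identify subsets of $X_k$ and $Y_k$ with their preimages in $X\times C$ and $Y\times C$. An isomorphism $X_k\times B\to Y_k\times B$ extends to an isomorphism $(X\times C)\times B\to(Y\times C)\times B$ that is the identity on $\prod_{i>k}C_{p_i}$. Let $J_k$ be the set of joinings of $X\times C$ and $Y\times C$ induced by such extensions. The sets $J_k$ are non-empty and increasing. Let $J$ be the closure of their union.

Let $P$ be a measurable subset of some $X_m$, and let $\eta>0$. We claim that
$$O(P,\eta)=\{\lambda\in J:\dist_\lambda(P)<\eta\}$$
is open and dense in $J$. It is open because $\lambda\mapsto\dist_\lambda(P)$ is an infimum of continuous functions. For density, let $\lambda\in\bigcup_kJ_k$ and let $\mathcal N$ be a neighborhood of $\lambda$. Subsets of the $X_k$ and of the $Y_k$ are dense in the two measure algebras. So we may assume that $\mathcal N$ is defined by the measures of finitely many rectangles in $X_k\times Y_k$, where $k\geq m$ is so large that $\lambda\in J_k$. The action $X_k\times B$ is ergodic and not strongly ergodic. Apply Proposition \ref{prop:approx}, with $p=p_{k+1}$, to an isomorphism $X_k\times B\to Y_k\times B$ that induces $\lambda$. This gives a sequence in $J_{k+1}$ that eventually lies in $\mathcal N$ by (i) and in $O(P,\eta)$ by (ii). The claim follows, and the same reasoning applies to subsets of the $Y_m$.

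By the Baire category theorem there is $\lambda\in J$ such that $\dist_\lambda$ vanishes on a countable dense family of subsets of $X\times C$ and on a countable dense family of subsets of $Y\times C$. Since $\dist_\lambda$ is $1$-Lipschitz on each measure algebra, it vanishes identically. Thus $X\times C\cong Y\times C$.
\end{proof}

\section{The cancellation theorem}\label{sec:cancel}

We now prove Proposition \ref{prop:approx}, which completes the proof of Theorem \ref{thm:main}. The plan is as follows. We cut the space into finitely many small and nearly invariant pieces. On one piece, $\Theta$ consumes a few letters of $B$ and returns equally many. We supply those letters from the memory cells, store the returned letters in the same cells, and pass to the next piece. The output in $Y$ is then nearly determined by the input in $X$ together with the cells.

Let $(\Omega,\mu)=X\times B\times C_p$. This action is ergodic. Write $x,a,c$ for the coordinate functions on $\Omega$, and define $y$ and $b$ by $(y,b)=\Theta(x,a)$. Each of the triples $(x,a,c)$ and $(y,b,c)$ is a system of independent coordinates for $\Omega$. Let $d=\{g\in G:c(g)\neq*\}$ be the set of cells, and let $D=\{\omega\in\Omega:1_G\in d(\omega)\}$, so that $\mu(D)=p$. We use four $G$-invariant $\sigma$-algebras:
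$$\cX=\sigma(x,d),\qquad \cY=\sigma(y,d),\qquad \cS=\sigma(x,a)=\sigma(y,b),\qquad \cK=\sigma(x,c).$$
Note that $D\in\cX\cap\cY$ and $\cX\subseteq\cK$.

We begin with the pieces.

\begin{lem}\label{lem:pieces}
There is an integer $M$, and for each $n$ there are partitions $\{E_1^n,\ldots,E_M^n\}\subseteq\cX$ and $\{F_1^n,\ldots,F_M^n\}\subseteq\cY$ of $\Omega$, such that for every $j$ we have $\mu(E_j^n)\le p/2$, the sequence $(E_j^n)_n$ is asymptotically invariant, and $\mu(E_j^n\sd F_j^n)\to0$.
\end{lem}

\begin{proof}
First consider any ergodic action that is not strongly ergodic. It has an asymptotically invariant sequence $T^n$ with $\mu(T^n)\to\theta\in(0,1)$. Every weak limit point of the functions $1_{T^n}$ in $L^2$ is invariant, and so equals $\theta$. Hence $\mu(E\cap T^n)\to\theta\mu(E)$ for every measurable $E$. Fix $\rho$ with $\max(\theta,1-\theta)<\rho<1$, and fix $m$ with $\rho^m\le p/2$. For each $n$ we can successively choose $n\le n_1<\cdots<n_m$ so that each of the $2^m$ cells of the partition generated by $T^{n_1},\ldots,T^{n_m}$ has measure at most $\rho^m$. As $n\to\infty$, each of these cells forms an asymptotically invariant sequence.

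If $G$ is amenable, then the Bernoulli shift generated by $d$ is not strongly ergodic \cite{Sc81}. We apply the previous paragraph to it and set $F_j^n=E_j^n$.

Suppose that $G$ is non-amenable. The Koopman representation on the mean zero subspace $L^2_0(B)$ embeds in a multiple of the regular representation (see \cite{KT08}). The same is then true of
$$L^2(X\times B)\ominus L^2(X)=L^2(X)\otimes L^2_0(B),$$
so this representation has no almost invariant unit vectors. It follows that every asymptotically invariant sequence $T^n\in\cS$ satisfies $\|1_{T^n}-\mathbb E(1_{T^n}\mid x)\|_2\to0$. Therefore $T^n$ differs by a set of vanishing measure from the $x$-measurable set $\{\mathbb E(1_{T^n}\mid x)\geq1/2\}$. In particular $X$ is not strongly ergodic, and the first paragraph gives $x$-measurable partitions $\{E_j^n\}$. The same argument, applied to the splitting $Y\times B$, gives $y$-measurable sets $F_j^n$ with $\mu(E_j^n\sd F_j^n)\to0$. Modifying these by $y$-measurable sets of vanishing measure makes them a partition.
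\end{proof}

Next we assign a memory cell to almost every site of a piece. This must be done once within $\cX$ and once within $\cY$, with nearly the same result. The assignment moves sites very far, since the pieces are nearly invariant, but it reads only a few labels and is therefore insensitive to small errors.

\begin{lem}\label{lem:match}
Let $E^n\in\cX$ and $F^n\in\cY$ satisfy $\mu(E^n)\le p/2$ and $\mu(E^n\sd F^n)\to0$. Then there are an integer $N$, elements $h_1,\ldots,h_N\in G$, and sets $U_1,\ldots,U_N\in\cX$ and $V_1,\ldots,V_N\in\cY$, all depending on $n$, such that:
\begin{enumerate}
\item[\rm(a)] the $U_i$ are disjoint subsets of $E^n$, and the $h_i^{-1}U_i$ are disjoint subsets of $D$;
\item[\rm(b)] the $V_i$ are disjoint subsets of $F^n$, and the $h_i^{-1}V_i$ are disjoint subsets of $D$;
\item[\rm(c)] $\mu(E^n\setminus\bigcup_iU_i)\to0$ and $\mu(F^n\setminus\bigcup_iV_i)\to0$;
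\item[\rm(d)] $\sum_i\mu(U_i\sd V_i)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $R_0=E^n$ and $S_0=D$. By ergodicity the constant $\mu(S)$ lies in the closed convex hull of the translates of $1_S$, for every measurable $S$. So, given $R_{i-1}$ and $S_{i-1}$, we can choose $h_i\in G$ with
$$\mu(R_{i-1}\cap h_iS_{i-1})\geq\tfrac12\mu(R_{i-1})\mu(S_{i-1}).$$
Put
$$U_i=R_{i-1}\cap h_iS_{i-1},\qquad R_i=R_{i-1}\setminus U_i,\qquad S_i=S_{i-1}\setminus h_i^{-1}U_i.$$
Define $V_i$, $R_i'$ and $S_i'$ by the same recursion, with the same elements $h_i$, starting from $R_0'=F^n$ and $S_0'=D$. Then (a) and (b) hold for every $N$.

We have $\mu(S_i)\geq p-\mu(E^n)\geq p/2$, and hence $\mu(R_N)\le(1-p/4)^N$. Let $\delta_i=\mu(R_i\sd R_i')+\mu(S_i\sd S_i')$. Then $\mu(U_i\sd V_i)\le\delta_{i-1}$, so $\delta_i\le3\delta_{i-1}$ and
$$\sum_{i\le N}\mu(U_i\sd V_i)\le3^N\mu(E^n\sd F^n).$$
Let $N$ tend to infinity with $n$ so slowly that the right side tends to $0$. This gives (d) and the first half of (c), and together these give the second half of (c).
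\end{proof}

Suppose that $f$ and $f'$ are functions from $\Omega$ to a fixed finite set, and that $E\subseteq\Omega$, where all three depend on $n$. We write \emph{$f\approx f'$ on $E$} if $\mu(E\cap\{f\neq f'\})\to0$. We say that $f$ is \emph{known on $E$} if $f\approx f'$ on $E$ for some $\cK$-measurable $f'$. We omit ``on $E$'' when $E=\Omega$. If $f$ is known on each of a bounded number of sets in $\cK$, then it is known on their union. The next lemma is the only place where asymptotic invariance is used. In it, an \emph{automorphism} is a $G$-equivariant measure-preserving bijection.

\begin{lem}\label{lem:local}
Let $E^n$ be asymptotically invariant, and let $\Psi_n$ and $\Psi_n'$ be automorphisms of $\Omega$. Then each of the following is a $G$-invariant $\sigma$-algebra:
\begin{enumerate}
\item[\rm(a)] the collection of $S\in\cS$ such that $1_S\circ\Psi_n\approx1_S\circ\Psi_n'$ on $E^n$;
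\item[\rm(b)] the collection of $S\in\cS$ such that $1_S\circ\Psi_n$ is known on $E^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The two conditions on $S$ say, respectively, that
$$\mu\big(E^n\cap(\Psi_n^{-1}S\sd\Psi_n'^{-1}S)\big)\to0\quad\text{and}\quad\inf_{K\in\cK}\mu\big(E^n\cap(\Psi_n^{-1}S\sd K)\big)\to0.$$
Both collections are clearly algebras. Replacing $S$ by $S'$ changes either quantity by at most $2\mu(S\sd S')$, uniformly in $n$. So both collections are closed in the measure algebra, and hence are $\sigma$-algebras. Finally, either condition for the pair $(S,E^n)$ is equivalent to the same condition for $(gS,gE^n)$, because the maps are equivariant and $\cK$ is invariant. Since $\mu(gE^n\sd E^n)\to0$, both collections are $G$-invariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Take the partitions of Lemma \ref{lem:pieces}. For each $j\le M$ apply Lemma \ref{lem:match} to $E_j^n$ and $F_j^n$, obtaining $h_{j,i}$, $U_{j,i}$ and $V_{j,i}$. From now on we suppress $n$. The number $M$ is fixed, and all limits are taken as $n\to\infty$.

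\smallskip\noindent\emph{Step 1: the isomorphism.}
Define $\alpha_j:\Omega\to\Omega$ in the coordinates $(x,a,c)$ as follows. Leave $x$ unchanged, and for all $g$ and $i$ with $g^{-1}\omega\in U_{j,i}$, exchange the letters $a(g)$ and $c(gh_{j,i})$. By Lemma \ref{lem:match}(a), each such $gh_{j,i}$ belongs to $d$, and no letter takes part in two exchanges. The map $\alpha_j$ is equivariant and fixes $x$ and $d$, which determine the pairs to be exchanged. It is therefore an involution. Conditionally on $\cX$, the letters $a(g)$ for $g\in G$ and $c(g)$ for $g\in d$ are independent and uniform in $A$, and $\alpha_j$ only permutes them. So $\alpha_j$ is an automorphism of $\Omega$. At the identity,
\begin{equation}\label{eq:swap}
\begin{aligned}
a(\alpha_j\omega)(1_G)&=c(h_{j,i}^{-1}\omega)(1_G)&&\text{if }\omega\in U_{j,i},\\
c(\alpha_j\omega)(1_G)&=a(h_{j,i}\omega)(1_G)&&\text{if }\omega\in h_{j,i}^{-1}U_{j,i},
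\end{aligned}
\end{equation}
and in all other cases these two letters are unchanged. Define the automorphism $\beta_j$ in the same way, using the coordinates $(y,b,c)$ and the sets $V_{j,i}$. It fixes $y$ and $d$, and it satisfies \eqref{eq:swap} with $b$ and $V_{j,i}$ in place of $a$ and $U_{j,i}$.

For $\omega\in\Omega$ put
$$\omega_0=\omega,\qquad\omega_j'=\alpha_j\omega_{j-1},\qquad\omega_j=\beta_j\omega_j'\qquad(1\le j\le M).$$
Each of these points is the image of $\omega$ under an automorphism. Let $\Theta_n$ be the map that sends the $(x,c,a)$-coordinates of $\omega$ to the $(y,c,b)$-coordinates of $\omega_M$. It is an isomorphism from $(X\times C_p)\times B$ to $(Y\times C_p)\times B$, and $\lambda_n$ is the law of
$$\big((x(\omega),c(\omega)),\,(y(\omega_M),c(\omega_M))\big).$$

\smallskip\noindent\emph{Step 2: the pieces and the assignments barely move.}
Let $U\in\cX$ and $V\in\cY$. Each $\alpha_k$ preserves $U$. Each $\beta_k$ preserves $V$, and so $\mu(\beta_k^{-1}U\sd U)\le2\mu(U\sd V)$. If $\Psi$ is any of the automorphisms $\omega\mapsto\omega_k$ or $\omega\mapsto\omega_k'$, it follows that
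$$\mu(\Psi^{-1}U\sd U)\le2M\mu(U\sd V),\qquad\mu(\Psi^{-1}V\sd U)\le(2M+1)\mu(U\sd V).$$
Apply this to the pairs
$$(U,V)=(E_j,F_j),\qquad(U_{j,i},V_{j,i}),\qquad(h_{j,i}^{-1}U_{j,i},\,h_{j,i}^{-1}V_{j,i}),$$
and sum over all of them. By Lemmas \ref{lem:pieces} and \ref{lem:match}(d), we obtain the following. Outside a set of $\omega$ whose measure tends to $0$, for each of these pairs and each of the above maps $\Psi$,
\begin{equation}\label{eq:stable}
\omega\in U\iff\Psi\omega\in U\iff\Psi\omega\in V.
\end{equation}

\smallskip\noindent\emph{Step 3: each stage affects only its own piece.}
Let $k\neq j$. We claim that for every $S\in\cS$,
$$1_S(\omega_{k-1})\approx1_S(\omega_k')\approx1_S(\omega_k)\quad\text{on }E_j.$$
In passing from $\omega_{k-1}$ to $\omega_k'$, the coordinate $x$ does not change, and the letter $a(1_G)$ changes only if $\omega_{k-1}\in E_k$. By \eqref{eq:stable}, the set of $\omega\in E_j$ for which this happens has vanishing measure. So the first relation holds when $S$ is measurable with respect to $x$ or to $a(1_G)$. These sets generate $\cS$ as a $G$-invariant $\sigma$-algebra, so by Lemma \ref{lem:local}(a) it holds for every $S\in\cS$. The second relation follows in the same way, using $y$, $b(1_G)$ and $F_k$.

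Since $\alpha_j$ fixes $x$ and $\beta_j$ fixes $y$, we conclude that for all measurable $P\subseteq X$ and $Q\subseteq Y$,
\begin{equation}\label{eq:middle}
1_P(x(\omega))\approx1_P(x(\omega_j'))\quad\text{and}\quad1_Q(y(\omega_M))\approx1_Q(y(\omega_j'))\quad\text{on }E_j.
\end{equation}

\smallskip\noindent\emph{Step 4: proof of {\rm(i)}.}
Let $S=\{x\in P,\ y\in Q\}\subseteq\Omega$, so that $\mu(S)=\lambda_\Theta(P\times Q)$. By \eqref{eq:middle} and \eqref{eq:stable},
\begin{align*}
\mu\big(x(\omega)\in P,\ y(\omega_M)\in Q\big)&=\sum_{j=1}^M\mu\big(\omega\in E_j,\ \omega_j'\in S\big)+o(1)\\
&=\sum_{j=1}^M\mu\big(\omega_j'\in E_j\cap S\big)+o(1)=\mu(S)+o(1).
\end{align*}

\smallskip\noindent\emph{Step 5: the output is known.}
We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $W_1,\ldots,W_N\in\cK$ be disjoint, and suppose that $g_1W_1,\ldots,g_NW_N$ are disjoint subsets of $E$. If $f$ is known on $E$, then the function equal to $f(g_i\omega)$ on $W_i$ is known on $\bigcup_iW_i$.
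\end{itemize}
Here $N$ and the $g_i$ may depend on $n$ in any way. To see $(*)$, take a $\cK$-measurable $f'$ with $f\approx f'$ on $E$, and use $f'(g_i\omega)$ on $W_i$. The sets on which this fails are carried by the $g_i$ to disjoint subsets of $E\cap\{f\neq f'\}$.

We prove by induction on $j$ that $c(\omega_j)(1_G)$ is known. This is clear for $j=0$. Let $j\geq1$, assume that $c(\omega_{j-1})(1_G)$ is known, and write $h_i=h_{j,i}$ and $U_i=U_{j,i}$. By \eqref{eq:swap}, \eqref{eq:stable} and equivariance, outside a set of vanishing measure we have
$$a(\omega_j')(1_G)=c\big((h_i^{-1}\omega)_{j-1}\big)(1_G)\quad\text{whenever }\omega\in U_i.$$
By $(*)$ and Lemma \ref{lem:match}(c), the letter $a(\omega_j')(1_G)$ is known on $E_j$. By \eqref{eq:middle}, so is $1_P(x(\omega_j'))$ for every measurable $P\subseteq X$. Lemma \ref{lem:local}(b) now gives
\begin{equation}\label{eq:known}
1_S(\omega_j')\text{ is known on }E_j\text{ for every }S\in\cS.
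\end{equation}
In particular $b(\omega_j')(1_G)$ is known on $E_j$. Using \eqref{eq:swap} for both $\alpha_j$ and $\beta_j$, together with \eqref{eq:stable}, we see that outside a set of vanishing measure
$$c(\omega_j)(1_G)=\begin{cases}
b\big((h_i\omega)_j'\big)(1_G)&\text{if }\omega\in h_i^{-1}U_i\text{ for some }i,\\
c(\omega_{j-1})(1_G)&\text{otherwise.}
\end{cases}$$
The first expression is known on $\bigcup_ih_i^{-1}U_i$ by $(*)$, and the second is known by the inductive hypothesis. This completes the induction.

Along the way we have proved \eqref{eq:known} for every $j$. Together with \eqref{eq:middle}, it shows that $1_Q(y(\omega_M))$ is known on each $E_j$, and hence is known. This says exactly that $\dist_{\lambda_n}(Q\times C_p)\to0$.

\smallskip\noindent\emph{Step 6: the inverse.}
Since the maps $\alpha_j$ and $\beta_j$ are involutions, $\omega$ is obtained from $\omega_M$ by applying $\beta_M,\alpha_M,\ldots,\beta_1,\alpha_1$ in turn. This is the construction of Step 1 with the pieces taken in reverse order, and with $(x,a,E_j,U_{j,i})$ and $(y,b,F_j,V_{j,i})$ interchanged. Steps 2, 3 and 5 used only the asymptotic invariance of the pieces, the relation $\mu(E_j\sd F_j)\to0$, and Lemma \ref{lem:match}(a)--(d). All of these are symmetric under the interchange. So those steps apply with $\sigma(y,c)$ in place of $\cK$, and they give $\dist_{\lambda_n}(P\times C_p)\to0$. This finishes the proof of (ii).
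\end{proof}

\section{Consequences and a counterexample}\label{sec:conseq}

\begin{proof}[Proof of Corollary \ref{cor:cancel}]
Put $Y'=Y\times B_{t-s}$, so that $X\times B_s\cong Y'\times B_s$. Both $X$ and $Y'$ have non-trivial Bernoulli direct factors. So for small $\epsilon>0$ we can write $X\cong X_0\times B_\epsilon$ and $Y'\cong Y_0\times B_\epsilon$. Then
$$X_0\times B_{s+\epsilon}\cong X\times B_s\cong Y_0\times B_{s+\epsilon},$$
and this action is ergodic and not strongly ergodic. Theorem \ref{thm:main} gives $X_0\times B_\epsilon\cong Y_0\times B_\epsilon$, that is, $X\cong Y'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wp}]
Clearly $\hWP(X\times B_s)\geq\hWP(X)+s$, and this settles the case $s=\infty$. For the reverse inequality, let $B_t$ be a direct factor of $X\times B_s$ with $s<t<\infty$. By Corollary \ref{cor:cancel}, $B_{t-s}$ is a direct factor of $X$. So $t\le\hWP(X)+s$.
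\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:austin}]
We have $(X\times Z)\times B_s\cong(B_{t-s}\times Z)\times B_s$. This action is isomorphic to $Z\times B_t$, so it is ergodic and not strongly ergodic. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By \cite{OAI} there are a finite field $\F$, a finitely presented group $H$, and elements $u,v\in\F[H]$ with $uv=1$ and $vu\neq1$. The group $H$ is necessarily infinite. Let $G=H\times\Z$, and let $B=\F^G$ with Haar measure. For $w=\sum_hw_hh\in\F[G]$ define $T_w:B\to B$ by
$$(T_wa)(g)=\sum_hw_h\,a(gh).$$
These maps are continuous equivariant homomorphisms. They satisfy $T_wT_{w'}=T_{ww'}$, and $T_w=0$ only if $w=0$. Let $W=\ker T_u$, equipped with Haar measure. This group is non-trivial, because it contains the image of $T_{1-vu}$. The map $(z,a)\mapsto z+T_va$ is an equivariant isomorphism of compact groups from $W\times B$ to $B$, with inverse $a\mapsto(a-T_{vu}a,\,T_ua)$. Thus $W\times B\cong B$ as actions. In particular $W$ is mixing.

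Let $X=\{0,1\}^H\times\mathbb R/\Z$, where $H$ acts on the first coordinate by the uniform Bernoulli shift and $\Z$ acts on the second by an irrational rotation. This action of $G$ is free and ergodic, and the rotation factor shows that it is not strongly ergodic. Let $Y=X\times W$. It has the same three properties, and $Y\times B\cong X\times B$. By Theorem \ref{thm:main}, $X\times B_\epsilon\cong Y\times B_\epsilon$ for every $\epsilon>0$.

There are integers $n_k\to\infty$ such that the elements $(1_H,n_k)$ converge weakly to the identity transformation of $X$. They do not converge weakly to the identity on $Y$, since $Y$ has the non-trivial mixing factor $W$. Hence $X\not\cong Y$.
\end{proof}

\section{Comparison with earlier arguments}\label{sec:discuss}

Thouvenot's theorem \cite{Th08} is the closest earlier result. It concerns single transformations of finite entropy and assumes the weak Pinsker property. Our proof uses neither an entropy theory for $X$ and $Y$ nor the Rokhlin lemma. Seward's isomorphism theorem \cite{Se22} is the one deep result in the proof of Theorem \ref{thm:main}. It allows us to replace $B_s$ by a uniform shift and to find the sparse shifts $C_{p_k}$ as direct factors of $B_\epsilon$.

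Several of the individual steps are familiar. Finding an isomorphism as a generic point in a space of joinings is the method of Burton and Rothstein \cite{BR77}. The maps $\alpha_j$ and $\beta_j$ hold a factor fixed and rewrite letters that are independent over it, at positions chosen by that factor. Bowen \cite{Bo12} and Seward \cite{Se22} use this device to build isomorphisms over arbitrary groups. The subdivision of asymptotically invariant sets in Lemma \ref{lem:pieces} goes back to Jones and Schmidt \cite{JS87}, and the greedy matching in Lemma \ref{lem:match} is the usual exhaustion argument of orbit equivalence theory. Reusing a small auxiliary system on one region after another has counterparts in other subjects, namely the removal of ancillas from quantum cellular automata \cite{FHH22} and the chaining of messages in bits-back coding \cite{TBB19}.

What is new here is a way to carry out this reuse exactly, for an isomorphism that is only measurable. An action has no meaningful restriction to a nearly invariant set, so one cannot literally apply $\Theta$ on a single piece. Instead we keep the large shift $B$ throughout and alternate between the two splittings of $X\times B$. Every map we construct is then an exact isomorphism, and the errors affect only the question of which coordinates determine which. The shift $B$ disappears only in the Baire category limit.

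The argument needs the number $M$ of pieces to stay fixed while their boundaries shrink, because we have no control over how much each stage magnifies the errors of the previous one. A strongly ergodic action has no such pieces. Cancellation for those actions, and Austin's question with it, remains open.

\end{document}
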